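\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}_0}
\newcommand{\cz}{\mathbf{c}_0}
\newcommand{\Mat}{\operatorname{Mat}_{B_0}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Alt}{\operatorname{Alt}}

\title{A short proof of the structure theorem for the based ring\\
of the lowest generalized two-sided cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
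\maketitle

\begin{abstract}
Let $W$ be an extended affine Weyl group with a positive weight function. Xie proved that Lusztig's conjectures hold for the lowest two-sided cell $\cz$ of $W$, and that the based ring of $\cz$ is a matrix ring over a representation ring. We deduce this theorem directly from Bernstein's relation and Weyl's character formula. The proof uses no folded galleries and assumes nothing about $\cz$, the $\mathbf a$-function or the spherical Kazhdan--Lusztig elements. It also covers type $\tilde C_n$ with different weights at the two end nodes.
\end{abstract}

\section{Introduction}

Lusztig \cite{Lus87} attached to each two-sided cell of an affine Weyl group a based ring, whose structure constants are leading coefficients of products of Kazhdan--Lusztig elements. With unequal parameters the construction depends on the conjectures P1--P15 of \cite[\S14]{Lus03}. The based ring $J_0$ of the lowest two-sided cell $\cz$ was determined by Xi \cite{Xi90} for equal parameters and by Xie \cite{Xie} in general. In the notation of Section \ref{pre}, the result reads as follows.

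\begin{mainthm}[Xi, Xie]
Let $W=W_0\ltimes P$ be an extended affine Weyl group with a positive weight function taking values in a totally ordered abelian group. Then Lusztig's properties hold for $\cz$ in the form listed in Proposition \ref{P}, and
\[
t_{bw_0p_\lambda c^{-1}}\longmapsto [V(\lambda)]\,I_{b,c}\qquad(b,c\in B_0,\ \lambda\in P^+)
\]
is an isomorphism from $J_0$ onto the ring of $|W_0|\times|W_0|$ matrices over the representation ring of the simply connected group $G$.
\end{mainthm}

The proof in \cite{Xie} passes through Xi's factorization of the elements $C_z$, $z\in\cz$ \cite{Xi94}. It rests on three earlier results: the description of $\cz$ and of its $\mathbf a$-value \cite{Shi87,Shi88,XiBook,Bre}, the estimate of Lusztig and Bremke for folded galleries \cite{Lus80,Bre}, and the identification of the spherical elements $C_{w_0p_\lambda}$ with Weyl characters \cite{Lus83,XiBook,Kno}. The factorization is also treated by Blasiak \cite{Bla} for equal parameters, and by Guilhot \cite{Gui14} by means of a degree bound in terms of separating hyperplanes \cite{Gui08}. Guilhot and Parkinson \cite{GP} study $\cz$ through positively folded alcove paths.

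We give a proof that needs none of these three results. The first and the third come out as consequences. There are three steps. A four-term identity in the spherical module, together with Weyl's formula, gives the factorization on one side. The standard trace then gives the factorization on both sides, and with it the structure constants. Finally, one inequality bounds the $\mathbf a$-function. Lusztig's properties then become statements about matrix units; P15, for example, is the associativity of matrix multiplication.

Several ideas are borrowed. The first step follows the pattern by which Leclerc and Thibon \cite{LT} and Lanini and Ram \cite{LR} prove the Steinberg--Lusztig tensor product theorem in Fock space: modulo lower terms, straightening is alternating under a shifted action of $W_0$. They treat the antispherical module with equal parameters, whereas we need the spherical module with unequal parameters. Knop \cite{Kno} derived the spherical case $C_{w_0p_\lambda}$ from Bernstein's relation and Demazure's formula. Recognizing a canonical basis element by bar invariance and norm one is familiar from \cite[\S14.2]{Lus93}, and Parkinson \cite{Par} uses a norm argument, based on the Plancherel formula, for the second lowest cell in type $\tilde B_n$. The positivity used in the last step goes back to \cite[\S7]{Lus85}.

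Section \ref{pre} fixes notation and lists the facts we assume. Section \ref{xi} proves Xi's formula and describes the cells. Section \ref{lus} verifies Lusztig's properties, and Section \ref{based} determines $J_0$ and Lusztig's homomorphism. Section \ref{typeC} treats the weight functions in type $\tilde C_n$ that do not extend to $W$.

\section{Preliminaries}\label{pre}

\subsection{Extended affine Weyl groups}\label{weyl}

Let $R$ be an irreducible reduced root system with positive roots $R^+$, Weyl group $W_0$, root lattice $Q$, weight lattice $P$ and dominant weights $P^+$. Let $\Sigma_0$ be the set of simple reflections of $W_0$, and let $\alpha_s$, $\omega_s$ ($s\in\Sigma_0$) be the simple roots and fundamental weights. Put $\rho=\sum_s\omega_s$. Let $w_0$ be the longest element of $W_0$, and put $\lambda^*=-w_0\lambda$.

The group $W=W_0\ltimes P$, with identity $e$, acts on the Euclidean space $\mathbb R\otimes P$, a weight $\lambda$ acting as the translation $p_\lambda$. Let $A$ be the alcove defined by $0<\langle\,\cdot\,,\alpha^\vee\rangle<1$ for all $\alpha\in R^+$, and let $\Sigma$ be the set of reflections in its walls. The length $l(w)$ is the number of hyperplanes $\langle\,\cdot\,,\alpha^\vee\rangle=k$ ($k\in\ZZ$) separating $A$ from $wA$.

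Let $U_0$ be the set of $u\in W$ such that $u^{-1}A$ lies in the dominant chamber. These are the shortest elements of the cosets $uW_0$, and $l(u\sigma)=l(u)+l(\sigma)$ for $\sigma\in W_0$. Let $B_0\subset U_0$ be the set of $b$ such that $b^{-1}A$ lies in the box defined by $0<\langle\,\cdot\,,\alpha_s^\vee\rangle<1$ for all $s\in\Sigma_0$. For $\sigma\in W_0$ put
\[
\kappa_\sigma=\sum_{s\in\Sigma_0,\ \sigma s<\sigma}\omega_s,\qquad \rho_\sigma=\rho-\kappa_\sigma .
\]
Let $\alpha\in R^+$. On the alcove $p_\lambda\sigma^{-1}A$, the integer part of $\langle\,\cdot\,,\alpha^\vee\rangle$ is $\langle\lambda,\alpha^\vee\rangle$ if $\sigma\alpha>0$, and $\langle\lambda,\alpha^\vee\rangle-1$ if $\sigma\alpha<0$. The length of $p_\lambda\sigma^{-1}$ is the sum of the absolute values of these integers. Hence:
\begin{itemize}
\item[(a)] On $P^+$ the function $\lambda\mapsto l(p_\lambda)$ is additive, and $l(p_{\lambda^*})=l(p_\lambda)$.
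\item[(b)] We have $p_\lambda\sigma^{-1}\in U_0^{-1}$ if and only if $\lambda\in\kappa_\sigma+P^+$, and then $l(p_\lambda\sigma^{-1})=l(p_\lambda)-l(\sigma)$. Also $B_0^{-1}=\{p_{\kappa_\sigma}\sigma^{-1}\mid\sigma\in W_0\}$. So $|B_0|=|W_0|$, and each element of $U_0^{-1}$ is uniquely $p_\lambda b^{-1}$ with $\lambda\in P^+$, $b\in B_0$.
\item[(c)] For $u,v\in U_0$ we have $l(uw_0v^{-1})=l(u)+l(w_0)+l(v)$.
\end{itemize}
To see (c), write $u^{-1}=p_\lambda\sigma^{-1}$ and $v^{-1}=p_\mu\sigma'^{-1}$. Then $uw_0v^{-1}=\sigma w_0p_{\lambda^*+\mu}\sigma'^{-1}$ has length at least $l(w_0p_{\lambda^*+\mu})-l(\sigma)-l(\sigma')$. By (a) and (b) this is $l(u)+l(w_0)+l(v)$.

\subsection{Affine Hecke algebras}\label{hecke}

Let $\Gamma$ be a totally ordered abelian group and $L:W\to\Gamma$ a positive weight function. Thus $L(xy)=L(x)+L(y)$ when $l(xy)=l(x)+l(y)$, $L$ vanishes on elements of length $0$, and $L(s)>0$ for $s\in\Sigma$. Let $\cA=\ZZ[\Gamma]=\bigoplus_\gamma\ZZ q^\gamma$, and put
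\[
q_s=q^{L(s)},\qquad \xi_s=q_s-q_s^{-1},\qquad N=L(w_0).
\]
The Hecke algebra $\cH$ has an $\cA$-basis $T_w$ ($w\in W$), with $T_xT_y=T_{xy}$ when lengths add and $T_s^2=1+\xi_sT_s$. Our $T_w$ is the $\widetilde T_w$ of \cite{Xie}.

The degree of $a\in\cA$ is the largest exponent occurring in $a$, with $\deg0=-\infty$. The degree of $h\in\cH$ is the largest degree of its coefficients in the basis $T_w$. Throughout,
\[
h\equiv h'\quad\text{means}\quad \deg(h-h')<0,
\]
and similarly in $\cA$. We write $\cA_{\le0}$ for the subring of elements of degree $\le0$.

The bar involution is the ring automorphism given by $q^\gamma\mapsto q^{-\gamma}$, $T_w\mapsto T_{w^{-1}}^{-1}$. Let $\flat$ be the $\cA$-linear anti-automorphism $T_w\mapsto T_{w^{-1}}$, and let $\tau(h)$ be the coefficient of $T_e$ in $h$. We use the following basic facts; see \cite[\S\S4--6, 10.4]{Lus03}, or \cite{Bon} for general $\Gamma$.
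\begin{itemize}
\item[(a)] There is a unique bar-invariant $C_w\in\cH$ with $C_w\equiv T_w$. The difference $C_w-T_w$ involves only elements shorter than $w$. We have $C_w^\flat=C_{w^{-1}}$, and $T_sC_w=q_sC_w$ if $l(sw)<l(w)$. Degrees in $\cH$ may equally be computed in the basis $C_w$.
\item[(b)] $\tau(T_xT_y)=\delta_{xy,e}$. Hence $\tau$ is a trace, $\tau(C_xC_y)\equiv\delta_{xy,e}$, and $\tau(h^\flat h)$ is the sum of the squares of the coefficients of $h$.
\end{itemize}
Write $C_xC_y=\sum_zh_{x,y,z}C_z$. The preorder $\le_L$ is generated by the relations $z\le_Ly$ for $h_{x,y,z}\ne0$, the preorder $\le_R$ by $z\le_Rx$ for $h_{x,y,z}\neq0$, and $\le_{LR}$ by both. Their equivalence classes are the generalized left, right and two-sided cells.

Put $C=C_{w_0}$. By (a),
\[
C=\sum_{\sigma\in W_0}q^{L(\sigma)-N}T_\sigma,\qquad CT_\sigma=T_\sigma C=q^{L(\sigma)}C,\qquad C^2=\eta C,
\]
where $\eta=\sum_\sigma q^{2L(\sigma)-N}$ is bar-invariant with leading term $q^N$. For $v\in U_0$ we have $CT_{v^{-1}}\equiv T_{w_0v^{-1}}$. Comparing coefficients shows that the elements $CT_{v^{-1}}$ form a basis of
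\[
\{h\in\cH\mid T_sh=q_sh\text{ for all }s\in\Sigma_0\},
\]
which therefore equals $C\cH$. With (a) this gives:
\begin{itemize}
\item[(c)] The elements $C_{w_0v^{-1}}$ ($v\in U_0$) form a basis of $C\cH$. We have $C_{w_0v^{-1}}=CF_v$, where $F_v=T_{v^{-1}}+\sum_u a_uT_{u^{-1}}$, the sum runs over $u\in U_0$ shorter than $v$, and $\deg a_u<0$. Putting $E_v=F_v^\flat$, we get $C_{vw_0}=E_vC$, and these elements form a basis of $\cH C$.
\end{itemize}

\subsection{Bernstein's elements}\label{bern}

For $\mu,\nu\in P^+$ put $\theta_{\mu-\nu}=T_{p_\mu}T_{p_\nu}^{-1}$. These elements span a copy of the group algebra $\cA[P]$, on which $W_0$ acts by $f\mapsto{}^\sigma\!f$. Bernstein's relation (\cite[3.6]{Lus89}; see \cite[\S3]{Kno} for arbitrary parameters) states that
\[
T_sf-{}^s\!f\,T_s=\xi_s\,\frac{f-{}^s\!f}{1-\theta_{-\alpha_s}}\qquad(s\in\Sigma_0,\ f\in\cA[P]).
\]
We need only two special cases:
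\begin{equation}\label{B}
T_sf=fT_s\ \text{ if }{}^s\!f=f,\qquad\qquad T_s\theta_{-\omega_s}=\theta_{-s\omega_s}T_s^{-1}.
\end{equation}

Let $G$ be the simply connected complex group with root system $R$, and $V(\lambda)$ its irreducible module of highest weight $\lambda\in P^+$. Let $S_\lambda\in\ZZ[P]\subset\cH$ be the character of $V(\lambda)$. With $\Alt f=\sum_{\sigma\in W_0}(-1)^{l(\sigma)}\,{}^\sigma\!f$, Weyl's formula reads
\begin{equation}\label{W}
\Alt(S_\lambda\theta_\rho)=\Alt(\theta_{\lambda+\rho}).
\end{equation}
Put $\cZ_\ZZ=\bigoplus_\lambda\ZZ S_\lambda$ and $\cZ=\bigoplus_\lambda\cA S_\lambda$. Thus $\cZ_\ZZ$ is the representation ring of $G$, and $S_\lambda S_\mu=\sum_\nu m(\lambda,\mu,\nu)S_\nu$, where $m(\lambda,\mu,\nu)$ is the multiplicity of $V(\nu)$ in $V(\lambda)\otimes V(\mu)$. By \ref{weyl}(b), $\cH$ is generated by $\cA[P]$ and the $T_s$ with $s\in\Sigma_0$. So $\cZ$ is central by \eqref{B}.

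For $\lambda\in P^+$, lengths add on both sides of $p_{-\lambda}w_0=w_0p_{\lambda^*}$, so $T_{p_{-\lambda}}=T_{w_0}\theta_{\lambda^*}T_{w_0}^{-1}$. It follows that $\theta_\lambda^\flat=T_{w_0}\theta_{\lambda^*}T_{w_0}^{-1}$ and $\overline{\theta_\lambda}=T_{w_0}\theta_{w_0\lambda}T_{w_0}^{-1}$ for all $\lambda\in P$. Hence
\begin{equation}\label{bar}
\overline{S_\lambda}=S_\lambda,\qquad S_\lambda^\flat=S_{\lambda^*}.
\end{equation}

\section{Xi's formula}\label{xi}

For $\lambda\in P$ and $\sigma\in W_0$ put $[\lambda,\sigma]=C\theta_\lambda T_\sigma^{-1}$. By \ref{weyl}(b),
\begin{equation}\label{std}
[\lambda,\sigma]=CT_{p_\lambda\sigma^{-1}}\equiv T_{w_0p_\lambda\sigma^{-1}}\qquad\text{if }\lambda\in\kappa_\sigma+P^+ .
\end{equation}
The other symbols are controlled by the following identity.

\begin{lemma}\label{four}
Let $s\in\Sigma_0$, and define $\lambda'$ by $\lambda'+\rho_\sigma=s(\lambda+\rho_\sigma)$. Then
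\[
[\lambda,\sigma]+[\lambda',\sigma]=q_s^{-1}\bigl([s\lambda,\sigma s]+[s\lambda',\sigma s]\bigr).
\]
\end{lemma}

\begin{proof}
Put $f=\theta_\lambda+\theta_{\lambda'}$. We must show that $CfT_\sigma^{-1}=q_s^{-1}C\,{}^s\!f\,T_{\sigma s}^{-1}$.

If $\sigma s<\sigma$, then $\lambda'=s\lambda$, so $f={}^s\!f$ commutes with $T_s$. The claim follows from $T_\sigma^{-1}=T_s^{-1}T_{\sigma s}^{-1}$ and $CT_s^{-1}=q_s^{-1}C$.

If $\sigma s>\sigma$, then $\lambda'=s\lambda-\alpha_s$, so $f\theta_{\omega_s}$ is $s$-invariant. Now \eqref{B} gives $T_sf={}^s\!f\,T_s^{-1}$. Multiply by $C$ on the left and by $T_\sigma^{-1}$ on the right.
\end{proof}

\begin{lemma}\label{degree}
We have $\deg[\lambda,\sigma]\le0$ for all $\lambda\in P$ and $\sigma\in W_0$.
\end{lemma}

\begin{proof}
Fix a closed ball centred at the origin, and consider the finitely many pairs $(\lambda,\sigma)$ with $\lambda$ in the ball. Let $D$ be the largest degree of a symbol $[\lambda,\sigma]$ among them. Choose a pair attaining $D$ with $\lambda$ maximal in the dominance order. By \eqref{std} it suffices to show that $\lambda\in\kappa_\sigma+P^+$.

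If not, then $k=-\langle\lambda+\rho_\sigma,\alpha_s^\vee\rangle\ge0$ for some $s\in\Sigma_0$. In Lemma \ref{four} we then have $\lambda'=\lambda+k\alpha_s$, and $s\lambda$ is $\lambda'$ or $\lambda'+\alpha_s$. So $\lambda'$ lies on the segment from $\lambda$ to $s\lambda$, and all four weights in the identity lie in the ball. Hence its right side has degree $<D$. But its left side has degree $D$: it is $2[\lambda,\sigma]$ if $k=0$, while $\deg[\lambda',\sigma]<D$ by maximality if $k>0$. This is a contradiction.
\end{proof}

\begin{prop}\label{one}
For $\lambda\in P^+$ and $b\in B_0$ we have $C_{w_0p_\lambda b^{-1}}=S_\lambda CF_b$.
\end{prop}

\begin{proof}
Write $b^{-1}=p_{\kappa_\sigma}\sigma^{-1}$. By Lemma \ref{degree} we can define an additive map $\psi:\ZZ[P]\to\bigoplus_w\ZZ T_w$ by
\[
\psi(f)\equiv Cf\theta_{-\rho_\sigma}T_\sigma^{-1}.
\]
Lemmas \ref{four} and \ref{degree} show that $\psi({}^s\!f)=-\psi(f)$ for $s\in\Sigma_0$. So $\psi(\Alt f)=|W_0|\,\psi(f)$, and \eqref{W} gives $\psi(S_\lambda\theta_\rho)=\psi(\theta_{\lambda+\rho})$. By \eqref{std} this says that
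\[
S_\lambda CT_{b^{-1}}\equiv T_{w_0p_\lambda b^{-1}}.
\]
For any $u\in U_0$, the element $S_\lambda CT_{u^{-1}}$ is an integral combination of symbols $[\mu,\sigma']$, so it has degree $\le0$. Hence $S_\lambda CF_b\equiv S_\lambda CT_{b^{-1}}$ by \ref{hecke}(c). Finally, $S_\lambda CF_b=S_\lambda C_{w_0b^{-1}}$ is bar-invariant by \eqref{bar}. The proposition follows from \ref{hecke}(a).
\end{proof}

Thus $C\cH$ is a free $\cZ$-module with basis $CF_b$ ($b\in B_0$). Applying $\flat$, we see that $\cH C$ is a free $\cZ$-module with basis $E_bC$. By \ref{hecke}(c), $C\cH\cap\cH C$ is spanned by the $C_w$ with $w$ longest in both $W_0w$ and $wW_0$. By \ref{weyl}(b) such a $w$ has the form $w_0p_\lambda$ with $\lambda\in P^+$. So $C\cH C\subset\cZ C$, and we can define a matrix $M\in\Mat(\cZ)$ by
\[
CF_bE_cC=M_{b,c}\,C .
\]

Let $I_{b,c}$ be the matrix units and $\mathbf 1$ the identity matrix. We call the $S_\lambda I_{b,c}$ the \emph{basis matrices}. They form an $\cA$-basis of $\Mat(\cZ)$, which we use to define $\deg$ and $\equiv$ for matrices. Clearly $\deg XY\le\deg X+\deg Y$. Let $X\mapsto X^*$ be the $\cA$-linear anti-automorphism with $(S_\lambda I_{b,c})^*=S_{\lambda^*}I_{c,b}$. Let $\Tr X\in\cA$ be the coefficient of $S_0=1$ in the trace of $X$. By Schur's lemma, the basis matrices are orthonormal for the form $\Tr(X^*Y)$.

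Define a $\cZ$-linear map
\[
\Xi:\Mat(\cZ)\longrightarrow\cH,\qquad \Xi(I_{b,c})=E_bCF_c .
\]
Its image is the ideal $\cH C\cH$, and
\begin{equation}\label{mult}
\Xi(X)\,\Xi(Y)=\Xi(XMY),\qquad \Xi(X)^\flat=\Xi(X^*).
\end{equation}

\begin{lemma}\label{trace}
\textup{(i)} For $X\ne0$ we have $\deg\bigl(q^N\tau(\Xi(X))-\Tr X\bigr)<\deg X$.

\textup{(ii)} We have $q^{-N}M\equiv\mathbf 1$.
\end{lemma}

\begin{proof}
(i) By linearity we may take $X=S_\lambda I_{b,c}$. By Proposition \ref{one},
\begin{equation}\label{prod}
\eta\,\Xi(X)=(E_bC)(S_\lambda CF_c)=C_{bw_0}\,C_{w_0p_\lambda c^{-1}} .
\end{equation}
So $\eta\,\tau(\Xi(X))\equiv\delta_{b,c}\delta_{\lambda,0}=\Tr X$ by \ref{hecke}(b). We may replace $\eta$ here by its leading term $q^N$.

(ii) Put $Y=q^{-N}M-\mathbf 1$ and $X=S_\lambda Y_{b,c}I_{e,e}$. Then
\[
q^N\tau(\Xi(X))=\tau\bigl(C_{w_0p_\lambda b^{-1}}C_{cw_0}\bigr)-\delta_{b,c}\,q^N\tau(S_\lambda C)\equiv0,
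\]
since both terms are congruent to $\delta_{b,c}\delta_{\lambda,0}$, by \ref{hecke}(b) and by (i) respectively. Using (i) again, we get $\deg\Tr X<\max(0,\deg Y)$. But $\Tr X$ is the coefficient of $S_{\lambda^*}I_{b,c}$ in $Y$, and $\lambda,b,c$ are arbitrary. Thus $\deg Y<\max(0,\deg Y)$, which forces $\deg Y<0$.
\end{proof}

\begin{thm}[Xi's formula]\label{formula}
The elements $bw_0p_\lambda c^{-1}$, for $b,c\in B_0$ and $\lambda\in P^+$, are distinct, and
\[
C_{bw_0p_\lambda c^{-1}}=\Xi(S_\lambda I_{b,c})=S_\lambda E_bCF_c .
\]
\end{thm}

\begin{proof}
For basis matrices $X$ and $X'$, \eqref{mult} and Lemma \ref{trace} give
\begin{equation}\label{orth}
\tau\bigl(\Xi(X)^\flat\,\Xi(X')\bigr)=\tau\bigl(\Xi(X^*MX')\bigr)\equiv\Tr(X^*X')=\delta_{X,X'} .
\end{equation}
Let $X=S_\lambda I_{b,c}$ and $z=bw_0p_\lambda c^{-1}$. By \ref{weyl}(c), the coefficient of $T_z$ in $\Xi(X)=E_bC_{w_0p_\lambda c^{-1}}$ is $1$. By \eqref{orth}, the squares of the other coefficients have a sum of negative degree. Leading terms of squares cannot cancel, so $\Xi(X)\equiv T_z$. Also $\Xi(X)$ is bar-invariant, by \eqref{prod}. Hence $\Xi(X)=C_z$. Distinctness follows from \eqref{orth}.
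\end{proof}

In particular $\Xi$ is injective. Put
\[
\Theta_c=\{bw_0p_\lambda c^{-1}\mid b\in B_0,\ \lambda\in P^+\},\qquad \cz=\bigsqcup_{c\in B_0}\Theta_c ,
\]
and write $X_z=S_\lambda I_{b,c}$ for $z=bw_0p_\lambda c^{-1}$. The $C_z$ with $z\in\cz$ form a basis of $\cH C\cH$. By \eqref{mult}, $\cz$ is closed under inversion and $X_{z^{-1}}=X_z^*$. For $x,y\in\cz$ we have $X_xMX_y=\sum_{z\in\cz}h_{x,y,z}X_z$. So Lemma \ref{trace}(ii) gives
\begin{equation}\label{h}
q^{-N}h_{x,y,z^{-1}}\equiv\Tr(X_xX_yX_z)\qquad(x,y,z\in\cz).
\end{equation}

\begin{cor}\label{cells}
The set $\cz$ is the lowest two-sided cell of $W$, and the left cells it contains are the sets $\Theta_c$. If $z\in\cz$ and $z'\le_Lz$, then $z'\sim_Lz$.
\end{cor}

\begin{proof}
The $C_z$ with $z\in\Theta_c$ span the left ideal $\cH CF_c$, so $\Theta_c$ is closed downwards for $\le_L$. If $y,z\in\Theta_c$, then $X_yX_z^*\ne0$, so $\Tr(X_xX_yX_z^*)\ne0$ for some $x\in\cz$. Then $z\le_Ly$ by \eqref{h}. Hence $\Theta_c$ is a left cell and $\Theta_b^{-1}$ is a right cell. These two meet in $bw_0c^{-1}$, and $\cz$ indexes a basis of an ideal, so $\cz$ is a two-sided cell.

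Write any $w\in W$ as $u\sigma$ with $u\in U_0$ and $\sigma\in W_0$. Lengths add in $uw_0=w\cdot\sigma^{-1}w_0$, so $uw_0\le_Rw$. Since $uw_0\in\cz$, this cell is the lowest.
\end{proof}

\section{Lusztig's properties}\label{lus}

Lusztig's $\mathbf a$-function is $\mathbf a(z)=\sup_{x,y\in W}\deg h_{x,y,z}$. Here $x$ and $y$ need not lie in $\cz$, so \eqref{h} alone does not determine it.

\begin{prop}\label{bound}
For all $x,y,z\in W$ we have $\deg h_{x,y,z}\le N$, and the inequality is strict if $z\notin\cz$. For $z\in\cz$ we have $\mathbf a(z)=N$.
\end{prop}

\begin{proof}
Order the ring $\cA$ by calling an element positive when its leading coefficient is positive. Order $\cH$ coefficientwise in the basis $T_w$. Since $\xi_s>0$, products of nonnegative elements of $\cH$ are nonnegative.

Let $\sigma,\sigma'\in W_0$. If $L(\sigma)\ge L(\sigma')$, then
\[
T_\sigma T_{\sigma'}\le q^{N-L(\sigma)}CT_{\sigma'}=q^{N-L(\sigma)+L(\sigma')}C\le q^NC .
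\]
By symmetry, $T_\sigma T_{\sigma'}\le q^NC$ in the other case too. Writing $x=u\sigma$ and $y=\sigma'v^{-1}$ with $u,v\in U_0$, we obtain
\begin{equation}\label{ineq}
0\le q^{-N}T_xT_y\le T_uCT_{v^{-1}} .
\end{equation}

The element $CT_{v^{-1}}$ has degree $0$, so by Proposition \ref{one} it is an $\cA_{\le0}$-combination of the $S_\nu CF_c$. Likewise $T_uC$ is an $\cA_{\le0}$-combination of the $S_\mu E_bC$. Therefore $T_uCT_{v^{-1}}=\eta^{-1}(T_uC)(CT_{v^{-1}})$ is an $\cA_{\le0}$-combination of the $S_\mu S_\nu E_bCF_c$. By Theorem \ref{formula} it lies in $\sum_{z\in\cz}\cA_{\le0}C_z$.

Now \eqref{ineq} shows that $q^{-N}T_xT_y$ has degree $\le0$, and that its coefficient at $T_z$ has negative degree for $z\notin\cz$. The first statement, for all $x$ and $y$, gives $q^{-N}C_xC_y\equiv q^{-N}T_xT_y$. Since $C_z\equiv T_z$, the bounds on $h_{x,y,z}$ follow. If $z\in\Theta_c$, then \eqref{h} shows that the degree $N$ is attained for $x=z$ and $y=cw_0c^{-1}$.
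\end{proof}

\begin{remark}\label{gap}
When $\Gamma$ is not discrete, one should also check that the supremum $\mathbf a(z)$ cannot equal $N$ for $z\notin\cz$. The coefficients of $T_xT_y$ are polynomials in the $\xi_s$, independent of $L$, with nonnegative integer coefficients. The case $L=l$ of \eqref{ineq} bounds their total degrees by $l(w_0)$. So only finitely many exponents occur in all the elements $q^{-N}T_xT_y$ and $T_uCT_{v^{-1}}$. Let $-\delta$ be the largest negative one.

For $w=bw_0v^{-1}\in\cz$ with $b\in B_0$, we have $T_bC\equiv C_{bw_0}$ and $CT_{v^{-1}}\equiv C_{w_0v^{-1}}$, so the expansion in the proof gives $T_bCT_{v^{-1}}\equiv T_w$. Thus $T_w$ differs from an element of $\cH C\cH$ by an element of degree $\le-\delta$. The same then holds for every $q^{-N}T_xT_y$, and so for every $q^{-N}C_xC_y$. Hence $\deg h_{x,y,z}\le N-\delta$ whenever $z\notin\cz$.
\end{remark}

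For $z\in\cz$, let $\gamma_{x,y,z}\in\ZZ$ be the coefficient of $q^{\mathbf a(z^{-1})}=q^N$ in $h_{x,y,z^{-1}}$. By \eqref{h},
\begin{equation}\label{gamma}
\gamma_{x,y,z}=\Tr(X_xX_yX_z)\qquad(x,y,z\in\cz).
\end{equation}
The proof of Proposition \ref{bound} also shows that $\gamma_{x,y,z}\equiv q^{-N}\tau(T_xT_yT_z)$ for all $x,y\in W$. Since $\tau$ is a trace, $\gamma_{x,y,z}$ therefore vanishes unless $x,y\in\cz$.

Since $\cH C$ is free over $\cZ$ on the $E_bC$, we can define an $\cA$-linear map $\varphi:\cH\to\Mat(\cZ)$ by $hE_cC=\sum_b\varphi(h)_{b,c}E_bC$. Put $\varphi'(h)=\varphi(h^\flat)^*$. Then
\begin{equation}\label{act}
h\,\Xi(X)=\Xi(\varphi(h)X),\qquad \Xi(X)\,h=\Xi(X\varphi'(h)).
\end{equation}

Put $\Delta(z)=-\deg\tau(C_z)$, and let $n_z$ be the leading coefficient of $\tau(C_z)$ when this is nonzero. Let $\cD=\{z\in\cz\mid\Delta(z)=\mathbf a(z)\}$. The list below is that of \cite[Proposition 4.1]{Xie}. The analogues of P9--P11 and P14 are contained in Corollary \ref{cells} and Proposition \ref{bound}.

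\begin{prop}\label{P}
We have $\cD=\{bw_0b^{-1}\mid b\in B_0\}$. For $x,y,z\in\cz$ and $d\in\cD$ the following hold.
\begin{itemize}
\item[\textup{P1$'$}] $\mathbf a(z)\le\Delta(z)$.
\item[\textup{P2$'$}] $\gamma_{x,y,d}=0$ unless $x=y^{-1}$.
\item[\textup{P3$'$}] Given $y$, exactly one $d$ has $\gamma_{y^{-1},y,d}\neq0$.
\item[\textup{P4$'$}] An element of $W$ lies in $\cz$ exactly when its $\mathbf a$-value is $L(w_0)$.
\item[\textup{P5$'$}] $n_d=1$, and $\gamma_{y^{-1},y,d}$ equals $1$ whenever it is nonzero.
\item[\textup{P6$'$}] $d^2=e$.
\item[\textup{P7$'$}] $\gamma_{x,y,z}=\gamma_{y,z,x}$.
\item[\textup{P8$'$}] $\gamma_{x,y,z}\ne0$ implies $x\sim_Ly^{-1}$, $y\sim_Lz^{-1}$ and $z\sim_Lx^{-1}$.
\item[\textup{P13$'$}] Each left cell in $\cz$ contains exactly one $d\in\cD$, and $\gamma_{y^{-1},y,d}\ne0$ for every $y$ in that cell.
\item[\textup{P15$'$}] For $w,w'\in W$, the following identity holds in $\cA\otimes_\ZZ\cA$:
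\[
\sum_{z'\in\cz}h_{w,z',y}\otimes h_{x,w',z'}=\sum_{z'\in\cz}h_{w,x,z'}\otimes h_{z',w',y}.
\]
\end{itemize}
\end{prop}

\begin{proof}
P4$'$ is Proposition \ref{bound} with Remark \ref{gap}. By Lemma \ref{trace}(i) we have $q^N\tau(C_z)\equiv\Tr X_z$. This is $1$ if $z=d_b:=bw_0b^{-1}$ for some $b\in B_0$, and $0$ otherwise. We obtain P1$'$, the description of $\cD$, P6$'$, and $n_d=1$.

The product $X_yX_{d_b}=X_yI_{b,b}$ is $X_y$ if $y\in\Theta_b$, and $0$ otherwise. So by \eqref{gamma}, $\gamma_{x,y,d_b}$ is $\delta_{x,y^{-1}}$ if $y\in\Theta_b$, and $0$ otherwise. This proves P2$'$, P3$'$, P5$'$ and P13$'$.

P7$'$ holds because $\Tr$ is a trace. If $\gamma_{x,y,z}\neq0$, then $X_xX_y\ne0$, so $x$ and $y^{-1}$ lie in the same $\Theta_c$. With P7$'$ this gives P8$'$.

By \eqref{act} we have $\varphi(C_w)X_x=\sum_{z'}h_{w,x,z'}X_{z'}$ and $X_x\varphi'(C_{w'})=\sum_{z'}h_{x,w',z'}X_{z'}$. Work in $\Mat(\cA\otimes\cA\otimes\cZ_\ZZ)$, placing the coefficients of $\varphi$ in the first copy of $\cA$ and those of $\varphi'$ in the second. The two sides of P15$'$ are then the coefficients of $X_y$ in
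\[
\varphi(C_w)\bigl(X_x\,\varphi'(C_{w'})\bigr)\qquad\text{and}\qquad\bigl(\varphi(C_w)\,X_x\bigr)\varphi'(C_{w'}),
\]
and these two matrices are equal.
\end{proof}

\section{The based ring of $\cz$}\label{based}

The based ring $J_0$ is the free abelian group with basis $t_z$ ($z\in\cz$) and product $t_xt_y=\sum_{z\in\cz}\gamma_{x,y,z^{-1}}t_z$.

\begin{thm}\label{main}
The ring $J_0$ is associative with identity $\sum_{d\in\cD}t_d$, and
\[
J_0\longrightarrow\Mat(\cZ_\ZZ),\qquad t_{bw_0p_\lambda c^{-1}}\longmapsto S_\lambda I_{b,c},
\]
is a ring isomorphism. Explicitly, for $b,c,b',c'\in B_0$ and $\lambda,\mu\in P^+$,
\[
t_{bw_0p_\lambda c^{-1}}\;t_{b'w_0p_\mu c'^{-1}}=\delta_{c,b'}\sum_{\nu\in P^+}m(\lambda,\mu,\nu)\,t_{bw_0p_\nu c'^{-1}} .
\]
\end{thm}

\begin{proof}
The $X_z$ form a $\ZZ$-basis of $\Mat(\cZ_\ZZ)$. By \eqref{gamma}, $\gamma_{x,y,z^{-1}}=\Tr(X_xX_yX_z^*)$ is the coefficient of $X_z$ in $X_xX_y$. Also $\sum_{d\in\cD}X_d=\mathbf 1$.
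\end{proof}

\begin{cor}\label{phi}
The $\cA$-linear map $\phi:\cH\to\cA\otimes_\ZZ J_0$ given by $\phi(C_w)=\sum_{d\in\cD,\,z\in\cz}h_{w,d,z}t_z$ is a homomorphism of unital algebras. The isomorphism of Theorem \ref{main} identifies it with $\varphi$.
\end{cor}

\begin{proof}
The map $\varphi$ is a unital homomorphism, since it gives the matrices of the action of $\cH$ on $\cH C$. By \eqref{act}, $\sum_{d,z}h_{w,d,z}X_z=\varphi(C_w)\sum_dX_d=\varphi(C_w)$.
\end{proof}

\section{Type $\tilde C_n$}\label{typeC}

Let $R$ be of type $B_n$ ($n\ge1$), with simple roots $\varepsilon_1-\varepsilon_2,\dots,\varepsilon_{n-1}-\varepsilon_n,\varepsilon_n$, so that $Q=\ZZ^n$. Then $W'=W_0\ltimes Q$ is the Coxeter group of type $\tilde C_n$, with generators $s_0,\dots,s_n$. A positive weight function on $W'$ with $L(s_0)\ne L(s_n)$ does not extend to $W$. Using the symmetry of the diagram, we assume that $L(s_0)<L(s_n)$.

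Let $R'$ be the root system of type $C_n$ obtained by doubling the roots $\pm\varepsilon_i$. Its weight lattice is $Q$. We replace $W$ by $W'$ and $P$ by $Q$, and keep $A$, $l$ and $U_0$. The data $\alpha_s$, $\omega_s$, $\rho$, $\kappa_\sigma$, the box and $S_\lambda$ are now taken from $R'$. Thus $G=\mathrm{Sp}_{2n}(\mathbb C)$.

\begin{thm}
With these conventions, Theorem \ref{formula}, Corollary \ref{cells} and all results of Sections \ref{lus} and \ref{based} hold for $W'$. In particular, the based ring of the lowest two-sided cell is the ring of $|W_0|\times|W_0|$ matrices over the representation ring of $\mathrm{Sp}_{2n}(\mathbb C)$.
\end{thm}

\begin{proof}
The formula for integer parts in \ref{weyl} holds for $R'$ as well as for $R$, so \ref{weyl}(a)--(c) remain true. Bernstein's relation changes only for $s=s_n$, where it becomes (\cite[3.6]{Lus89}, \cite[\S3]{Kno})
\[
T_sf-{}^s\!f\,T_s=(\xi_s+\xi_{s_0}\theta_{-\varepsilon_n})\,\frac{f-{}^s\!f}{1-\theta_{-2\varepsilon_n}} .
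\]
The first formula of \eqref{B} is unchanged, and the second becomes
\[
T_s\theta_{-\omega_s}=\theta_{-s\omega_s}T_s^{-1}-\xi_{s_0}\theta_{\varepsilon_n-\omega_s}.
\]
So for $s=s_n$ and $\sigma s>\sigma$, the right side in Lemma \ref{four} acquires the extra term
\[
-q_s^{-1}\xi_{s_0}\bigl([\lambda+\varepsilon_n,\sigma]+[\lambda'+\varepsilon_n,\sigma]\bigr).
\]
Its coefficient has degree $L(s_0)-L(s_n)<0$. In the proof of Lemma \ref{degree}, the two new weights lie on the segment from $\lambda$ to $s\lambda=\lambda'+2\varepsilon_n$. Hence Lemma \ref{degree} and Proposition \ref{one} hold with the same proofs, and Lemma \ref{four} is not used again. In Remark \ref{gap}, the case $L=l$ is supplied by the extended group $W\supset W'$.
\end{proof}

\begin{remark}
The passage from $R$ to $R'$ is necessary, as Knop \cite{Kno} observed for the spherical elements. For $n=1$ we have $\theta_{\varepsilon_1}=T_{s_0}T_{s_1}$, and
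\[
C_{s_1}(\theta_{\varepsilon_1}+\theta_{-\varepsilon_1})=C_{s_1}\bigl(T_{s_0}T_{s_1}+q_{s_1}^{-1}T_{s_0}-q_{s_1}^{-1}\xi_{s_0}\bigr)\equiv T_{s_1s_0s_1}.
\]
So $C_{s_1s_0s_1}$ corresponds to the character $\theta_{\varepsilon_1}+\theta_{-\varepsilon_1}$ of $R'$, and not to the character $\theta_{\varepsilon_1}+1+\theta_{-\varepsilon_1}$ of $R$. The formulas stated without proof in Section 6 of the preprint \cite{Xie} use the characters of $R$, and should be read with this change. The abstract ring described there is unaffected, since both families of characters span $\ZZ[Q]^{W_0}$.
\end{remark}

\end{document}
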